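\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\May}{\mathit{May}}
\newcommand{\Must}{\mathit{Must}}
\newcommand{\Par}{\mathit{Par}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\impl}[1]{\llbracket #1\rrbracket}
\newcommand{\K}{\mathcal K}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\coNEXP}{\mathsf{coNEXPTIME}}
\newcommand{\NEXPR}{\mathsf{NEXP}_{\mathbb R}}
\newcommand{\coNEXPR}{\mathsf{coNEXP}_{\mathbb R}}

\title{Quotient and Thorough Refinement\\ for Probabilistic Automata}
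\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles two basic questions about Abstract Probabilistic Automata (APAs), with no assumption of determinism. First, we construct a quotient: from APAs $N$ and $N_1$ one can compute an APA $N/N_1$ such that $N_1\parallel N_2$ refines $N$ if and only if $N_2$ refines $N/N_1$. Second, we determine the complexity of thorough refinement, that is, of deciding whether the difference of two APAs is empty. The problem is $\EXP$-complete for convex constraints, $\coNEXP$-complete for semilinear constraints, and complete for the real-number analogue of $\coNEXP$ for polynomial constraints. One parallel composition of APAs with linear constraints already reaches the last of these classes. Finally, we prove that the two features cannot be combined: no extension of APAs has both a decidable thorough refinement and a computable quotient with respect to it. This holds even for systems that stop after three steps.
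\end{abstract}

\section{Introduction}

The probabilistic automata (PAs) of Segala and Lynch~\cite{SL94} combine random and non-deterministic choice, and are a standard model for randomized protocols and distributed algorithms. The size of such a model is exponential in the number of its components. One would therefore like to design and verify it one component at a time.

\emph{Specification theories} are meant to support this. A specification stands for a set of implementations, specifications can be composed, and a refinement relation says when one specification may replace another. A designer who uses such a theory has two questions. Given a global specification $N$ and a specification $N_1$ of the components already at hand, what is the weakest requirement on the missing component? The answer is called the \emph{quotient} $N/N_1$. And given two specifications, is every implementation of the first an implementation of the second? This is \emph{thorough refinement}, and the implementations that violate it form the \emph{difference}.

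For probabilistic systems, the line of work that began with Interval Markov Chains~\cite{JL91} led to Constraint Markov Chains~\cite{CMC11} and then to Abstract Probabilistic Automata (APAs)~\cite{APA13}. It has left both questions open. The quotient was put off to future work in~\cite{CMC11}, and as far as we know none has been given since. For the difference, Delahaye, Fahrenberg, Larsen and Legay~\cite{DFLL14} construct approximations of arbitrary precision when both APAs are \emph{deterministic}. In that case thorough refinement coincides with a syntactic refinement relation. They point out that their method breaks for non-deterministic APAs, although these are produced by the operations of the theory itself.

Our first contribution is a quotient for arbitrary APAs (Theorem~\ref{th:quot}). It is again an APA, it has exponentially many states, and it is the exact adjoint of parallel composition for syntactic refinement. When the existing components are given as a PA, the implementations of the quotient are precisely the components that complete the system correctly. The formalism does not have to be extended. The reason is that a constraint on distributions can express the disjunctions that a quotient needs.

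As a second contribution, we find the exact complexity of thorough refinement (Theorem~\ref{th:main}). It depends on the geometry of the constraints. If they are convex, then a counterexample needs only polynomially many successors per transition, and the problem is $\EXP$-complete, as it is without probabilities. Otherwise a single distribution can store an exponentially large table of numbers, and a specification can read this table. The problem then becomes $\coNEXP$-complete for semilinear constraints. For polynomial constraints it becomes complete for $\coNEXPR$, the analogue of that class for machines computing with real numbers. The last case cannot be avoided in compositional design: it arises when one asks whether an APA thoroughly refines the composition of two others, all three having linear constraints.

It is natural to ask for a theory that has a quotient with respect to thorough refinement. Our last contribution shows that no effective theory of this kind extends APAs, whatever its syntax and whatever its composition operator (Theorem~\ref{th:undec} and Corollary~\ref{co:nogo}). The obstacle is present for systems of depth three, where the corresponding non-probabilistic question is finite. So one has to choose between a quotient and a complete refinement relation, and APAs can provide either.

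\subsection*{Related work}

The synthesis of missing components from modal specifications goes back to Larsen and Xinxin~\cite{LX90}. Raclet~\cite{Rac08} gives a quotient for deterministic modal specifications. Bene\v s, Delahaye, Fahrenberg, K\v ret\'insk\'y and Legay~\cite{BDFKL13} give one for non-deterministic specifications with disjunctive transitions. We take from them the idea that a state of the quotient is a set of pairs of states. Their setting has no probabilities. Assume-guarantee rules for PAs, which check a proposed assumption on a component, are studied in~\cite{KNPQ10,MQK26}.

Jonsson and Larsen~\cite{JL91} characterize thorough refinement of purely probabilistic specifications by a subset construction. The problem is $\EXP$-complete for Interval Markov Chains~\cite{IMC12} and for modal transition systems~\cite{BKLS12}. Our fixed-point characterization in Section~\ref{sec:cex} follows this tradition. Hausmann and Schr\"oder~\cite{HS19} obtain $\EXP$ bounds for $\mu$-calculi with polynomial inequalities on probabilities, using small supports. Their modalities test the probabilities of finitely many sets. The violation of an APA constraint quantifies over all ways of redistributing a distribution, and our lower bounds show that this makes a difference. The new parts here are the analysis of this quantifier and the matching bounds. The table problem used for the lower bounds is modeled on the oracle satisfiability problem of~\cite{BFL91}, and the replacement of multiplication by inversion in the appendix comes from~\cite{AAM22}.

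Questions about several independent components are often undecidable, as Pnueli and Rosner showed for distributed synthesis~\cite{PR90}. Such arguments use unbounded executions, while ours uses the real numbers in three steps. For the logic PCTL, satisfiability and validity are highly undecidable already without composition~\cite{CK25}.

\section{Background}

For a finite set $S$, we write $\Dist(S)$ for the probability distributions on $S$ and $\delta_s$ for the point mass at $s$. The product of two distributions is $\mu\otimes\mu'$, and $h_*\mu$ is the image of $\mu$ under a map $h$. A \emph{constraint} on $S$ is a subset of $\Dist(S)$. Products and images of constraints are taken elementwise.

For algorithmic purposes, constraints are given by formulas in the variables $\mu(s)$. A constraint is \emph{polynomial} if it is a Boolean combination of strict and non-strict polynomial inequalities with rational coefficients. Polynomials are written as sums of monomials, with exponents in unary. A constraint is \emph{semilinear} if all these polynomials have degree at most one, and \emph{linear} if it is moreover a conjunction of inequalities.

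\begin{defi}[\cite{APA13}]
An APA is a tuple $N=(S,A,L,AP,V,S_0)$ with finite sets $S$ of states, $A$ of actions and $AP$ of atomic propositions, and initial states $S_0\subseteq S$. The map $V:S\to 2^{2^{AP}}$ lists the admissible valuations of each state. The transition structure $L$ gives, for each state $s$ and action $a$, finite sets $\Must(s,a)\subseteq\May(s,a)$ of constraints on $S$, the \emph{must} and \emph{may} transitions.

A PA is an APA with one initial state and one valuation per state, in which $\Must=\May$ and each constraint is a single distribution. Its probabilities may be arbitrary reals.
\end{defi}

We call an APA linear, semilinear or polynomial if all its constraints are. A state without transitions is a \emph{deadlock}. All automata in a statement have the same set of actions.

\begin{defi}
Let $R\subseteq S\times S'$. We write $\mu\Subset_R\mu'$ if there is a distribution on $R$ (a \emph{coupling}) with marginals $\mu$ and $\mu'$. For constraints, $\varphi\Subset_R\varphi'$ means that each $\mu\in\varphi$ has some $\mu'\in\varphi'$ with $\mu\Subset_R\mu'$. We abbreviate $\{\mu\}\Subset_R\varphi'$ to $\mu\Subset_R\varphi'$.
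\end{defi}

Couplings are equivalent to the correspondence functions of~\cite{DFLL14}. We use the following standard facts. The first two follow by gluing, multiplying and pushing forward couplings. The third is the finite case of Strassen's theorem~\cite{Str65}.

\begin{lem}\label{le:coupling}\leavevmode
\begin{enumerate}
\item If $\mu\Subset_R\mu'$ and $\mu'\Subset_{R'}\mu''$, then $\mu$ is related to $\mu''$ by the lifting of the composite of $R$ and $R'$. If $\mu\Subset_R\mu'$, then $\nu\otimes\mu\Subset_{\mathrm{id}\times R}\nu\otimes\mu'$.
\item If $R=\{(s,s')\mid (h(s),s')\in R'\}$, then $\mu\Subset_R\mu'$ iff $h_*\mu\Subset_{R'}\mu'$.
\item We have $\mu\Subset_R\mu'$ iff $\mu'(U)\ge\mu(\{s\mid R(s)\subseteq U\})$ for all $U\subseteq S'$.
\end{enumerate}
\end{lem}

\begin{defi}[\cite{APA13,DFLL14}]\label{de:ref}
Let $N_1$ and $N_2$ be APAs over the same propositions. A relation $R\subseteq S_1\times S_2$ is a \emph{refinement relation} if, for all $(s_1,s_2)\in R$ and $a\in A$, we have $V_1(s_1)\subseteq V_2(s_2)$ and
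\begin{enumerate}
\item each $\varphi_2\in\Must_2(s_2,a)$ has some $\varphi_1\in\Must_1(s_1,a)$ with $\varphi_1\Subset_R\varphi_2$,
\item each $\varphi_1\in\May_1(s_1,a)$ has some $\varphi_2\in\May_2(s_2,a)$ with $\varphi_1\Subset_R\varphi_2$.
\end{enumerate}
We write $N_1\preceq N_2$ if some refinement relation relates every initial state of $N_1$ to an initial state of $N_2$.
\end{defi}

For a PA $P$ we write $P\models N$ instead of $P\preceq N$, and $\impl N$ is the set of these \emph{implementations}. A state of $P$ \emph{satisfies} a state of $N$ if the largest refinement relation contains the pair. \emph{Thorough refinement} $N_1\sqsubseteq N_2$ means $\impl{N_1}\subseteq\impl{N_2}$. It is implied by $N_1\preceq N_2$, but the converse fails in general.

\begin{defi}[\cite{APA13}]
Let $N_1$ and $N_2$ have disjoint sets of propositions, and fix a set $\bar A\subseteq A$ of synchronized actions. The \emph{parallel composition} $N_1\parallel N_2$ has states $S_1\times S_2$ and initial states $S_0^1\times S_0^2$. The valuations of $(s_1,s_2)$ are the unions $v_1\cup v_2$ with $v_i\in V_i(s_i)$. Its $a$-transitions are as follows, where $\varphi_i$ ranges over $\May_i(s_i,a)$.
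\begin{itemize}
\item For $a\in\bar A$ they are the constraints $\varphi_1\otimes\varphi_2$. These are must transitions if both factors are.
\item For $a\notin\bar A$ they are the constraints $\varphi_1\otimes\{\delta_{s_2}\}$ and $\{\delta_{s_1}\}\otimes\varphi_2$, with the modality of $\varphi_1$ and $\varphi_2$ respectively.
\end{itemize}
\end{defi}

The composition of two PAs is a PA. The composition of two polynomial APAs is polynomial and can be computed in polynomial time, since $\mu$ is a product iff $\mu(s_1,s_2)=\mu(s_1,\cdot)\,\mu(\cdot,s_2)$ for all $s_1,s_2$.

\section{Quotient for Non-Deterministic APAs}\label{sec:quot}

Fix an APA $N$ with states $S$ over $AP_1\cup AP_2$, an APA $N_1$ with states $S_1$ over $AP_1$, and the set $\bar A$. A state of the missing component is described by a set $X\subseteq S_1\times S$. A pair $(s_1,s)\in X$ is a promise that this state, composed with $s_1$, refines $s$.

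\subsection{Notation}

The \emph{partners} of $s_1$ for an action $a$ are the constraints that $s_1$ can contribute when the other component performs $a$. For $a\in\bar A$, let $\Par^?(s_1,a)=\May_1(s_1,a)$ and $\Par^!(s_1,a)=\Must_1(s_1,a)$. For $a\notin\bar A$, let both sets consist of the single constraint $\{\delta_{s_1}\}$. The $a$-transitions of a state $(s_1,s_2)$ of a composition are then of two kinds.
\begin{itemize}
\item \emph{Joint} transitions are the $\varphi_1\otimes\varphi_2$ with $\varphi_1\in\Par^?(s_1,a)$ and $\varphi_2\in\May_2(s_2,a)$. They are must transitions if $\varphi_1\in\Par^!(s_1,a)$ and $\varphi_2\in\Must_2(s_2,a)$.
\item \emph{Solo} transitions are the $\varphi_1\otimes\{\delta_{s_2}\}$ with $a\notin\bar A$ and $\varphi_1\in\May_1(s_1,a)$.
\end{itemize}

Let $\Omega$ be the set of subsets of $S_1\times S$, and let $E$ relate $(s_1,X)\in S_1\times\Omega$ to $s\in S$ iff $(s_1,s)\in X$. For constraints $\varphi$ on $S$ and $\varphi_1$ on $S_1$, the \emph{residual} is the constraint
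\[
\varphi/\varphi_1=\{\nu\in\Dist(\Omega)\mid \varphi_1\otimes\{\nu\}\Subset_E\varphi\}.
\]

\begin{exa}
Suppose that $\varphi_1$ tosses a coin whose probability of heads lies in $[0.4,0.6]$, and that $\varphi$ asks for two heads with a probability in $[0.2,0.45]$. The residual then amounts to asking for a second coin whose probability of heads lies in $[0.5,0.75]$.
\end{exa}

\subsection{Constructing the Quotient}

Non-determinism forces two kinds of choice. For each move of the missing component, one has to choose the transitions of $N$ that match the resulting joint transitions. For each must transition of $N$, one has to choose the partner that helps to provide it. We record choices of the first kind in the transitions of the quotient, and choices of the second kind in its states. Let $X\in\Omega$.
\begin{itemize}
\item $X$ is \emph{closed} if, for all $(s_1,s)\in X$, $a\notin\bar A$ and $\varphi_1\in\May_1(s_1,a)$, there is $\varphi\in\May(s,a)$ with $\varphi_1\Subset_X\varphi$.
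\item A \emph{cover} for $(X,a)$ is a map $g$ that assigns some $g(s_1,s,\varphi_1)\in\May(s,a)$ to each $(s_1,s)\in X$ and $\varphi_1\in\Par^?(s_1,a)$. Its constraint is
\[
C_g=\bigcap_{s_1,s,\varphi_1} g(s_1,s,\varphi_1)/\varphi_1,
\]
where an empty intersection is $\Dist(\Omega)$.
\item An \emph{obligation} of $X$ is a tuple $(s_1,s,a,\varphi)$ with $(s_1,s)\in X$ and $\varphi\in\Must(s,a)$. We exclude the tuples for which $a\notin\bar A$ and $\varphi_1\Subset_X\varphi$ for some $\varphi_1\in\Must_1(s_1,a)$.
\item A \emph{plan} for $X$ assigns to each obligation $(s_1,s,a,\varphi)$ a pair $(\varphi_1,g)$, where $\varphi_1\in\Par^!(s_1,a)$ and $g$ is a cover for $(X,a)$.
\end{itemize}

\begin{defi}
The APA $N/N_1$ over $AP_2$ has as states the pairs $(X,f)$ of a closed set $X$ and a plan $f$ for $X$. The state $(X,f)$ has
\begin{itemize}
\item the valuations $v_2$ such that $v_1\cup v_2\in V(s)$ for all $(s_1,s)\in X$ and $v_1\in V_1(s_1)$,
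\item a may $a$-transition $C_g$ for each cover $g$ for $(X,a)$,
\item a must $a$-transition $C_g\cap\varphi/\varphi_1$ for each obligation $(s_1,s,a,\varphi)$ that $f$ maps to $(\varphi_1,g)$.
\end{itemize}
It is initial if $X$ relates every initial state of $N_1$ to an initial state of $N$. A distribution on states meets a constraint on $\Omega$ if its image under $(X,f)\mapsto X$ does.
\end{defi}

\subsection{Properties}

\begin{thm}\label{th:quot}
For every APA $N_2$ over $AP_2$, we have $N_1\parallel N_2\preceq N$ if and only if $N_2\preceq N/N_1$.
\end{thm}

\begin{proof}
Let $R$ witness $N_1\parallel N_2\preceq N$. For $s_2\in S_2$, put $X(s_2)=\{(s_1,s)\mid((s_1,s_2),s)\in R\}$. Then $R$ is the inverse image of $E$ under $\mathrm{id}\times X$. By Lemma~\ref{le:coupling}(2),
\begin{align}
\varphi_1\otimes\varphi_2\Subset_R\varphi&\iff X_*\varphi_2\subseteq\varphi/\varphi_1,\label{eq:joint}\\
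\varphi_1\otimes\{\delta_{s_2}\}\Subset_R\varphi&\iff\varphi_1\Subset_{X(s_2)}\varphi.\label{eq:solo}
\end{align}
Fix $s_2$. All solo transitions are matched under $R$, so $X(s_2)$ is closed by~\eqref{eq:solo}.

Let $\varphi_2\in\May_2(s_2,a)$. For each $(s_1,s)\in X(s_2)$ and $\varphi_1\in\Par^?(s_1,a)$, choose a may transition of $s$ that matches $\varphi_1\otimes\varphi_2$. This defines a cover $g[\varphi_2]$, and~\eqref{eq:joint} gives
\begin{equation}\label{eq:cover}
X_*\varphi_2\subseteq C_{g[\varphi_2]}.
\end{equation}

Let $(s_1,s,a,\varphi)$ be an obligation of $X(s_2)$. Some must transition of $(s_1,s_2)$ matches $\varphi$. It is not a solo transition, by~\eqref{eq:solo} and the definition of obligations. So it is $\varphi_1\otimes\varphi_2$ with $\varphi_1\in\Par^!(s_1,a)$ and $\varphi_2\in\Must_2(s_2,a)$. Assign $(\varphi_1,g[\varphi_2])$ to the obligation. By~\eqref{eq:joint} and~\eqref{eq:cover},
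\begin{equation}\label{eq:plan}
X_*\varphi_2\subseteq C_{g[\varphi_2]}\cap\varphi/\varphi_1.
\end{equation}
This defines a plan $f(s_2)$, and hence a state $q(s_2)=(X(s_2),f(s_2))$ of the quotient.

We check that the graph of $q$ is a refinement relation. Every $\mu_2$ is coupled to $q_*\mu_2$ along this graph, and the image of $q_*\mu_2$ on $\Omega$ is $X_*\mu_2$. So~\eqref{eq:plan} gives the condition on must transitions, and~\eqref{eq:cover} gives the one on may transitions. The conditions on valuations and on initial states follow directly from those for $R$. Hence $N_2\preceq N/N_1$.

Conversely, let $R_2$ witness $N_2\preceq N/N_1$. Let $R$ relate $(s_1,s_2)$ to $s$ iff $R_2$ relates $s_2$ to some $(X,f)$ with $(s_1,s)\in X$. By Lemma~\ref{le:coupling}(1),
\begin{equation}\label{eq:back}
\varphi_2\Subset_{R_2}C\ \text{ and }\ C\subseteq\varphi/\varphi_1\quad\text{imply}\quad\varphi_1\otimes\varphi_2\Subset_R\varphi.
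\end{equation}
Take $((s_1,s_2),s)\in R$ with witness $(X,f)$. If $\varphi_1\Subset_X\varphi$, then $\varphi_1\otimes\{\delta_{s_2}\}\Subset_R\varphi$. So solo transitions are matched, because $X$ is closed.

For a joint transition $\varphi_1\otimes\varphi_2$, the relation $R_2$ matches $\varphi_2$ with a transition of $(X,f)$. Every such transition is contained in some $C_g$. By~\eqref{eq:back}, the may transition $g(s_1,s,\varphi_1)$ of $s$ matches $\varphi_1\otimes\varphi_2$.

Now let $\varphi\in\Must(s,a)$. If $(s_1,s,a,\varphi)$ is not an obligation, then a solo must transition matches $\varphi$. Otherwise $f$ maps it to some $(\varphi_1,g)$, and $R_2$ provides $\varphi_2\in\Must_2(s_2,a)$ with $\varphi_2\Subset_{R_2}C_g\cap\varphi/\varphi_1$. Then $\varphi_1\otimes\varphi_2$ is a must transition, and it matches $\varphi$ by~\eqref{eq:back}.

The conditions on valuations and on initial states hold by the definition of $N/N_1$. Hence $N_1\parallel N_2\preceq N$.
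\end{proof}

The construction is effective, and it stays within the usual classes of constraints.

\begin{prop}
Let $N$ and $N_1$ be polynomial, of total size $n$. Then $N/N_1$ is a polynomial APA with $2^{n^{O(1)}}$ states and transitions, and it can be computed. If all constraints of $N$ and $N_1$ are closed polytopes, then so are those of $N/N_1$.
\end{prop}

\begin{proof}
We have $|\Omega|\le2^{n^2}$. There are at most $n^{n^3}$ covers for each $(X,a)$, and each $X$ has at most $n^3$ obligations. This bounds the number of plans. Closedness, obligations and residuals are defined by first-order formulas over the reals. So quantifier elimination decides the first two and turns the third into polynomial constraints.

Let $\varphi$ and $\varphi_1$ be closed polytopes. For fixed $\nu$, the set of $\mu_1$ with $\mu_1\otimes\nu\Subset_E\varphi$ is convex, so only the vertices of $\varphi_1$ need to be tested. For a fixed vertex, the condition is linear in $\nu$ and the coupling. Thus $\varphi/\varphi_1$ is a finite intersection of projections of polytopes.
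\end{proof}

For PAs, refinement is satisfaction. So the theorem solves the problem of completing a partial implementation exactly.

\begin{cor}\label{co:missing}
For every PA $P_1$, we have $\impl{N/P_1}=\{P_2\mid P_1\parallel P_2\models N\}$.
\end{cor}

\section{Difference and Thorough Refinement}\label{sec:thorough}

We now ask whether $\impl{N_1}\setminus\impl{N_2}$ is empty. Let $\NEXPR$ be the class of languages accepted in exponential time by a real RAM that can guess real numbers. It equals the class $\mathrm{succ}\text{-}\exists\mathbb R$ of problems reducible to the succinct existential theory of the reals~\cite{BDLZ24}. It lies between $\NEXP$ and $\mathsf{EXPSPACE}$.

\begin{thm}\label{th:main}
Deciding $N_1\sqsubseteq N_2$ for polynomial APAs is
\begin{enumerate}
\item $\EXP$-complete if the constraints of $N_2$ are convex, and hard already for linear APAs;
\item $\coNEXP$-complete if both APAs are semilinear;
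\item $\coNEXPR$-complete in general, and hard already if $N_1$ is linear and $N_2$ is the parallel composition of two linear APAs.
\end{enumerate}
The lower bounds in (2) and (3) hold for acyclic APAs of depth two.
\end{thm}

In the next two subsections, $n$ is the total size of $N_1$ and $N_2$.

\subsection{Counter-Example Generation}\label{sec:cex}

A \emph{claim} is a pair $\kappa=(X,Y)$ with $X\subseteq S_1$ and $Y\subseteq S_2$. A state of a PA \emph{realizes} $\kappa$ if it satisfies all states in $X$ and no state in $Y$. Thus $N_1\not\sqsubseteq N_2$ iff $(\{s\},S_0^2)$ is realizable for some $s\in S_0^1$. We relate claims to states in two ways:
\[
(X,Y)\mathrel{R^+}s_1\iff s_1\in X,\qquad\qquad (X,Y)\mathrel{R^-}s_2\iff s_2\notin Y.
\]

A \emph{profile} over a set $\K$ of claims consists of a valuation $v$ and a finite set of transitions $(a,\nu)$ with $\nu\in\Dist(\K)$. It \emph{fits} a state $s$ under a relation $R$ if the conditions of Definition~\ref{de:ref} hold for it. That is:
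\begin{itemize}
\item $v$ is admissible in $s$,
\item each $\varphi\in\Must(s,a)$ has a transition $(a,\nu)$ with $\nu\Subset_R\varphi$, and
\item each transition $(a,\nu)$ has some $\varphi\in\May(s,a)$ with $\nu\Subset_R\varphi$.
\end{itemize}
The profile \emph{supports} $(X,Y)$ if it fits every state in $X$ under $R^+$ and no state in $Y$ under $R^-$. Let $\Step(\K)$ be the set of claims supported by a profile over $\K$. This operator is monotone.

Let $\K_0$ be the largest set of claims of the form $(X,\emptyset)$ with $\K_0\subseteq\Step(\K_0)$, and let $\K_{k+1}=\Step(\K_k)$. This sequence increases. Call its limit $\K_\infty$.

\begin{lem}\label{le:claims}
A claim is realizable iff it belongs to $\K_\infty$. All claims in $\K_\infty$ are realized in one PA with at most $2^n$ states and at most $n$ transitions per state.
\end{lem}

\begin{proof}
Let $P$ be a PA. Let $\models_0$ relate all states of $P$ to all states of $N_2$, and let $p\models_{k+1}s$ if the pair meets the conditions of Definition~\ref{de:ref} with respect to $\models_k$. These relations decrease, and they reach satisfaction after finitely many steps. Let $X(p)$ be the set of states of $N_1$ that $p$ satisfies, let $Y_k(p)=\{s\mid p\not\models_ks\}$, and put $\kappa_k(p)=(X(p),Y_k(p))$.

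Take the valuation of $p$ and the images of its transitions under $\kappa_k$. By Lemma~\ref{le:coupling}(2), this profile supports $\kappa_{k+1}(p)$. It also supports every claim with smaller components. For $k=0$ this shows that all $\kappa_0(p)$ lie in $\K_0$. By induction, $\kappa_k(p)\in\K_k$ for all $k$. For large $k$, every claim realized by $p$ is componentwise contained in $\kappa_{k+1}(p)$, so it lies in $\K_\infty$.

Conversely, build a PA whose states are the claims in $\K_\infty$. Give each claim in $\K_0$ a supporting profile over $\K_0$, and each claim in $\K_{k+1}\setminus\K_k$ a supporting profile over $\K_k$. Then $R^+$ is a refinement relation into $N_1$. We show by induction on $k$ that, on $\K_k$, satisfaction of states of $N_2$ is contained in $R^-$. This is trivial for $k=0$. If $(X,Y)\in\K_{k+1}\setminus\K_k$ satisfies $s$, then its profile fits $s$ under $R^-$ by the induction hypothesis, so $s\notin Y$. Hence each claim realizes itself.

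Finally, a supporting profile can be pruned. Keep one witness for each must transition of a state in $X$. For each state in $Y$ that leaves some transition of the profile unmatched, keep one such transition. The pruned profile still supports $(X,Y)$, and it has at most $n$ transitions.
\end{proof}

Whether a profile supports a claim depends only on its valuation, its actions, and the truth values of the statements $\nu\Subset_{R^+}\varphi$ and $\nu\Subset_{R^-}\varphi$ for its distributions $\nu$. It is monotone in the statements of the first kind and antitone in those of the second. For $n$ transitions there are $2^{n^{O(1)}}$ combinations of these data. Computing $\Step(\K)$ therefore reduces to exponentially many instances of the following \emph{one-step problem}. Given sets $\Phi^+$ and $\Phi^-$ of constraints of $N_1$ and $N_2$ respectively, find $\nu\in\Dist(\K)$ such that
\begin{equation}\label{eq:onestep}
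\nu\Subset_{R^+}\varphi\ \text{ for all }\varphi\in\Phi^+,\qquad\qquad\nu\not\Subset_{R^-}\varphi\ \text{ for all }\varphi\in\Phi^-.
\end{equation}
In the PA of Lemma~\ref{le:claims}, each distribution may be replaced by any other solution of its one-step problem.

\subsection{Upper Bounds}

The one-step problem has exponentially many unknowns. Convexity allows us to discard almost all of them.

\begin{lem}\label{le:support}
If the constraints in $\Phi^-$ are convex and~\eqref{eq:onestep} has a solution, then it has a solution whose support has at most $n^2+1$ elements.
\end{lem}

\begin{proof}
Let $\nu$ be a solution with support $K$. For each of the at most $n$ constraints $\varphi$, we give at most $n$ linear equations that hold for $\nu$ and that imply the requirement for $\varphi$ on all of $\Dist(K)$. Carath\'eodory's theorem then proves the lemma.

For $\varphi\in\Phi^+$, a coupling yields distributions $e_\kappa\in\Dist(X)$, for $\kappa=(X,Y)\in K$, with $\sum_\kappa\nu(\kappa)e_\kappa\in\varphi$. The equations fix the value of this sum.

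Let $\varphi\in\Phi^-$. If some claim in $K$ has $Y=S_2$, fix the mass of that claim; then no coupling exists at all. Otherwise, the distributions to which $\nu$ can be coupled form the Minkowski sum
\[
B(\nu)=\sum_{\kappa=(X,Y)\in K}\nu(\kappa)\,\Dist(S_2\setminus Y),
\]
which is disjoint from $\varphi$. The convex set $D=B(\nu)-\varphi$ does not contain $0$, so some non-zero linear functional is non-negative on $D$. Repeat this argument for the intersection of $D$ with the kernel of that functional, and so on. We obtain linear coordinates on $\mathbb R^{S_2}$ in which every element of $D$ is lexicographically positive.

Let $e_\kappa$ be the lexicographically least point of the simplex $\Dist(S_2\setminus Y)$. Then $b=\sum_\kappa\nu(\kappa)e_\kappa$ is the least point of $B(\nu)$, and all of $\varphi$ lies strictly below $b$. The equations fix $b$. If $\nu'\in\Dist(K)$ satisfies them, then $b$ is also the least point of $B(\nu')$, so $B(\nu')$ is disjoint from $\varphi$.
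\end{proof}

We use Renegar's theorem~\cite{Ren92} in the following form. A sentence over the reals with a bounded number of quantifier blocks, $k$ variables, and $m$ polynomials of degree at most $d$ can be decided with $(md)^{k^{O(1)}}$ arithmetic operations and evaluations of its Boolean structure. For rational input, the cost in bits is larger by a factor polynomial in the length of the coefficients.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}]
For (1), try all supports allowed by Lemma~\ref{le:support}. There are $2^{n^{O(1)}}$ of them. For each one,~\eqref{eq:onestep} is an $\exists\forall$ sentence in polynomially many variables, namely the entries of $\nu$ and of the couplings. So $\Step$ can be evaluated in exponential time. The set $\K_0$ is reached by at most $2^n$ decreasing iterations, and $\K_\infty$ by at most $2^n$ increasing ones.

For (3), guess a PA of the size given by Lemma~\ref{le:claims}, with real probabilities. Check that it satisfies $N_1$ and not $N_2$, by computing the largest refinement relations iteratively. This takes exponentially many tests of the form $\nu\Subset_R\varphi$. By Lemma~\ref{le:coupling}(3), each test asks for a point of $\varphi$ that satisfies at most $2^n$ linear inequalities. This is an existential sentence in at most $n$ variables, so it is decided with exponentially many operations.

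For (2), it remains to show that the probabilities can be taken rational and of exponential length. Write each condition in~\eqref{eq:onestep} with Lemma~\ref{le:coupling}(3), clear denominators, and put the constraint into disjunctive normal form. Remove the at most $n$ quantified variables by Fourier--Motzkin elimination. Each round at most doubles the length of the coefficients, up to an additive constant. Hence the solution set of~\eqref{eq:onestep} is a union of bounded convex sets in dimension at most $2^n$, each given by strict and non-strict linear inequalities with coefficients of exponential length.

Take a non-empty one of these sets. By Cramer's rule, the vertices of its closure have exponential length. The barycenter of a maximal affinely independent family of vertices lies in the relative interior, so it is a solution of exponential length.
\end{proof}

The same algorithms handle iterated differences. So differences can be used as specifications in their own right, without approximation.

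\begin{cor}
Inclusion between Boolean combinations of sets $\impl N$, for polynomial APAs $N$, is in $\coNEXPR$. It is in $\coNEXP$ if all constraints are semilinear, and in $\EXP$ if all are convex. These Boolean combinations are effectively closed under quotient by rational PAs.
\end{cor}

\begin{proof}
Take for both $N_1$ and $N_2$ the disjoint union of all APAs involved, with state set $S$. The claim $(X,S\setminus X)$ that a PA realizes determines which of the APAs it implements. So it suffices to look for a realizable claim of this form that violates the inclusion. The last statement follows from Corollary~\ref{co:missing}, as inverse images under $P_2\mapsto P_1\parallel P_2$ commute with Boolean operations.
\end{proof}

\subsection{Lower Bounds}

In this subsection $AP=\emptyset$, and every state admits the empty valuation.

\begin{proof}[Proof of hardness in Theorem~\ref{th:main}(1)]
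Thorough refinement of modal transition systems is $\EXP$-hard~\cite{BKLS12}. Finite counterexamples suffice for it, by the finite model property of the $\mu$-calculus~\cite{Koz88}. Translate such a system into an APA with the same states. If the set $U$ of may $a$-successors of $s$ is non-empty, give $s$ the may $a$-transition $\mu(U)=1$. For each must $a$-successor $t$, give it the must $a$-transition $\mu(U)=1\wedge\mu(t)>0$.

For a PA $P$, let $P^\circ$ be the transition system with an $a$-edge from $p$ to $p'$ iff some $a$-transition of $p$ gives $p'$ positive probability. A relation is a refinement relation from $P$ to the APA iff it is a modal refinement from $P^\circ$ to the original system. Indeed, both say that every $a$-successor is related to a state in $U$, and that every must successor $t$ is related to some $a$-successor. Every finite transition system is of the form $P^\circ$, so the translation preserves and reflects thorough refinement.
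\end{proof}

For the other two bounds we use the \emph{table problem}. An instance consists of a number $k\ge1$ and a formula $\psi(x_1,x_2,x_3,\theta_1,\theta_2,\theta_3)$, with \emph{addresses} $x_j\in\{0,1\}^k$ and values $\theta_j\in[0,1]$. The formula is a Boolean combination of polynomial inequalities and may have existentially quantified auxiliary variables in $[0,1]$. A \emph{solution} is a map $z:\{0,1\}^k\to[0,1]$ such that $\psi(x_1,x_2,x_3,z(x_1),z(x_2),z(x_3))$ is false for all $x_1,x_2,x_3$.

\begin{lem}\label{le:table}
The table problem is $\NEXPR$-hard, and it is $\NEXP$-hard for semilinear $\psi$. One may assume that every solvable instance has a solution with average value $1/2$.
\end{lem}

\begin{proof}
Satisfiability of a 3-CNF formula is $\NEXP$-hard when a Boolean circuit maps the index of each clause to its literals~\cite{PY86}. Solvability in $[-1/8,1/8]$ of a system of equations of the forms $u=1/8$, $u+v=w$ and $uv=w$, listed by circuits in the same way, is hard for $\mathrm{succ}\text{-}\exists\mathbb R$~\cite{ZBL23}.

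In the first case, read $z(x)\ge1/2$ as the truth value of variable $x$. In the second, read $(2z(x)-1)/8$ as its value. Let $\psi$ say that some clause or equation has the variables $x_1,x_2,x_3$ and is violated. Its index and the gates of the circuits are auxiliary variables restricted to $\{0,1\}$, which is a semilinear condition.

For the last statement, add an address bit and let $\psi$ require it to be $0$ in all three addresses. The new addresses are unconstrained and can store $1-z$.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{th:main}(2) and (3)]
Given $k$ and $\psi$, we build APAs over the actions $\mathit{go}$, $e_1,\dots,e_6$ and $b_1,\dots,b_k$. All transitions other than $\mathit{go}$ lead to a deadlock with probability one.

\medskip\noindent\textbf{Storing a table.}
The initial state of $N_1$ has one transition. It is a must transition on $\mathit{go}$, to the distribution that gives $1/12$ to each of six states $t_1,\dots,t_6$ and $1/2$ to a deadlock. The state $t_j$ has a must transition on $e_j$ and a may transition on each $b_i$.

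A state that satisfies $t_j$ spells a word $x\in\{0,1\}^k$, where $x_i=1$ iff it enables $b_i$. So a $\mathit{go}$-transition of an implementation defines six distributions $\nu_1,\dots,\nu_6$ on $\{0,1\}^k$, which we call \emph{tracks}. Any six distributions can occur. Put $z_j(x)=2^{k-1}\nu_j(x)$.

\medskip\noindent\textbf{Reading it.}
The initial state of $N_2$ also has one transition, a must transition on $\mathit{go}$ with a constraint $\varphi$ defined below. For $j\le6$, $i\le k$ and $c\in\{0,1\}$ there is a \emph{literal state} $\ell_{j,i,c}$. It has a must transition on $e_j$ and may transitions on all $b_{i'}$ with $i'\ne i$. It has a must transition on $b_i$ if $c=1$, and no transition on $b_i$ if $c=0$. There are also deadlocks $w_0,\dots,w_m$, where $m$ is the number of auxiliary variables of $\varphi$.

A state on track $j$ that spells $x$ satisfies exactly the states $\ell_{j,i,x_i}$ for $i\le k$. A deadlock satisfies exactly $w_0,\dots,w_m$. Suppose that the $\mathit{go}$-transition is coupled to $\mu\in\Dist(S_2)$ along satisfaction. The numbers $2m\,\mu(w_1),\dots,2m\,\mu(w_m)$ can take any values in $[0,1]$, independently of the tracks. They serve as the auxiliary variables. Define
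\[
M_j(x)=12\cdot2^{k-1}\sum_{i=1}^k\mu(\ell_{j,i,x_i}).
\]
The mass of the word $x$ has to go to its own literals, so $M_j(x)\ge z_j(x)$. Every other word has a literal that is not a literal of $x$, and its mass can be sent there. Hence, for any choice of one address per track, some coupling achieves $M_j(x)=z_j(x)$ on all six tracks at once.

The constraint $\varphi$ says that the auxiliary variables lie in $[0,1]$ and contain addresses $x_1,x_2,x_3$ and values $\theta_1,\theta_2,\theta_3$ such that
\begin{enumerate}
\item[(a)] $M_j(x_1)+M_{j'}(x_1)<1$ for some $j\le3<j'$, or
\item[(b)] $M_j(x_j)\le\theta_j$ and $M_{j+3}(x_j)\le1-\theta_j$ for $j=1,2,3$, and $\psi(x_1,x_2,x_3,\theta_1,\theta_2,\theta_3)$ holds.
\end{enumerate}
A term $\mu(\ell_{j,i,x_i})$ with a variable bit $x_i$ is expressed by one more auxiliary variable $u$, subject to
\[
(x_i=0\wedge u=\mu(\ell_{j,i,0}))\vee(x_i=1\wedge u=\mu(\ell_{j,i,1})).
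\]
So $\varphi$ is a quantifier-free formula of polynomial size, and it is semilinear if $\psi$ is.

\medskip\noindent\textbf{Correctness.}
By the above, a $\mathit{go}$-transition is matched by $\varphi$ iff (a) or (b) can be satisfied with $z_j$ in place of $M_j$. Suppose that (a) cannot be satisfied. Then $z_j(x)+z_{j'}(x)\ge1$ for all $x$ and all $j\le3<j'$. Each $z_j$ sums to $2^{k-1}$, so all these inequalities are equalities. Hence $z_1=z_2=z_3$ is a table $z$ with values in $[0,1]$, and $z_4=z_5=z_6=1-z$. The inequalities in (b) now force $\theta_j=z(x_j)$. So (b) cannot be satisfied iff $z$ is a solution.

Conversely, a solution $z$ with average $1/2$ defines six tracks in this way, and they are not matched. An implementation of $N_1$ violates $N_2$ iff one of its initial $\mathit{go}$-transitions is not matched. Therefore $N_1\not\sqsubseteq N_2$ iff the instance is solvable, and Lemma~\ref{le:table} gives both lower bounds. The appendix shows how to replace $N_2$ by a composition of two linear APAs.
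\end{proof}

For linear APAs, the two directions of compositional reasoning thus behave differently. The question $N_1\parallel N_2\sqsubseteq N$ is in $\EXP$, while $N\sqsubseteq N_1\parallel N_2$ is $\coNEXPR$-complete.

\section{Quotient under Thorough Refinement}\label{sec:limit}

The APA $N_1\parallel N_2$ can have implementations that are not compositions of implementations. One might hope to remove this imprecision with a richer formalism. The next theorem rules this out.

\begin{thm}\label{th:undec}
Given linear APAs $N_1$, $N_2$ and $N$, it is undecidable whether $P_1\parallel P_2\models N$ for all $P_1\in\impl{N_1}$ and $P_2\in\impl{N_2}$. This holds even if all constraints are closed polytopes, $N_1$ and $N_2$ are deterministic, and all these compositions stop after three steps.
\end{thm}

\begin{proof}
We reduce from the following undecidable problem~\cite{Paz71,GO10}. Given finitely many rational stochastic $d\times d$ matrices $M_a$, a rational stochastic row vector $\iota$ and a column vector $f\in\{0,1\}^d$, is there a word $a_1\dots a_m$ with $\iota M_{a_1}\cdots M_{a_m}f>1/2$?

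For row vectors $u,v\in\mathbb R^d$, write $u<v$ if the strict inequality holds in every coordinate, and define
\[
u\rhd v\iff uf>1/2\ \text{ or }\ v<uM_a\text{ for some }a.
\]
The complement of $\rhd$ is a finite union of closed polyhedra. So is the complement of $\{(u,v)\mid u<\iota\}$.

\medskip\noindent\textbf{The components.}
The actions are $l$, $r$ and $c$, and only $c$ is synchronized. The initial state of $N_1$ has a must transition on $l$, which leads with probability one to a second state. That state has a must transition on $c$, which allows every distribution on $d+1$ deadlocks with distinct valuations. We call these the leaves $0,\dots,d$. A distribution $\mu$ on the leaves encodes the vector with coordinates $2d\,\mu(i)-1$ for $1\le i\le d$. Every vector in $[-1,1]^d$ has an encoding. The APA $N_2$ is a copy of $N_1$ with $r$ in place of $l$ and with fresh propositions.

In an implementation of either APA, each state $p$ reached after one step has a finite non-empty set $U(p)$ of vectors, encoded by its $c$-transitions. In a composition, the marginals of the $c$-transitions of $(p,q)$ encode exactly the pairs in $U(p)\times U(q)$. We write $p\rhd q$ if $u\rhd v$ for all $u\in U(p)$ and $v\in U(q)$.

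\medskip\noindent\textbf{The specification.}
The APA $N$ has a deadlock for each pair of leaves, with the corresponding valuation. All its other states admit every valuation. One of them has unconstrained may transitions on all actions, so that every state of a PA satisfies it. The remaining states are of three kinds, where $T$ is a set of states and $\Pi\subseteq\mathbb R^{2d}$ is a closed polyhedron.
\begin{itemize}
\item The state $\langle a\rangle T$ has the must $a$-transition $\mu(T)\ge1/2$, and unconstrained may transitions on all actions. It is satisfied iff some $a$-transition gives probability at least $1/2$ to states that satisfy a member of $T$.
\item The state $[a]T$ has the may transition $\mu(T)\ge1/2$ as its only $a$-transition, and unconstrained may transitions on the other actions. It is satisfied iff every $a$-transition has the property above.
\item The state $c_\Pi$ has unconstrained may transitions on all actions, and a must $c$-transition to the distributions on pairs of leaves whose marginals encode a point of $\Pi$. It is satisfied by $(p,q)$ iff $U(p)\times U(q)$ meets $\Pi$.
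\end{itemize}
Let $T_1$, $T_2$ and $T_3$ be finite sets of states $c_\Pi$ whose polyhedra have as unions the sets of pairs $(u,v)$ that violate $u\rhd v$, $v\rhd u$ and $u<\iota$ respectively. The initial states of $N$ are
\[
\langle l\rangle\{[r]T_1\},\qquad\langle r\rangle\{[l]T_2\},\qquad[l]\{[r]T_3\}.
\]
Say that a \emph{majority} of a transition has some property if the successors with that property have probability greater than $1/2$. Then $P_1\parallel P_2\not\models N$ iff the following hold for the initial transitions of $P_1$ and $P_2$.
\begin{enumerate}
\item Each $l$-transition has a majority of states $p$ for which some $r$-transition has a majority of states $q$ with $p\rhd q$.
\item Each $r$-transition has a majority of states $q$ for which some $l$-transition has a majority of states $p$ with $q\rhd p$.
\item Some $l$-transition has a majority of states $p$ with $u<\iota$ for all $u\in U(p)$.
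\end{enumerate}

\medskip\noindent\textbf{Correctness.}
Suppose that $\iota M_{a_1}\cdots M_{a_m}f>1/2$. Choose $u_0<\iota$ and $u_i<u_{i-1}M_{a_i}$ for $1\le i\le m$, with gaps so small that all $u_i$ lie in $[-1,1]^d$ and $u_mf>1/2$. Give each component, for each $i$, an initial transition that leads with probability one to a state whose only vector is $u_i$. Since $u_0\rhd u_1\rhd\dots\rhd u_m\rhd u_m$, conditions 1--3 hold.

Conversely, suppose that they hold. Two majorities of the same transition intersect. So the $l$-transition in condition 3 has a successor $p_0$ that lies in the majorities of both conditions 1 and 3. Condition 1 gives an $r$-transition for $p_0$. That transition has a successor $p_1$ with $p_0\rhd p_1$ that also lies in the majority of condition 2. Continuing in this way, we get an infinite chain $p_0\rhd p_1\rhd\cdots$. Choose $u_i\in U(p_i)$ for each $i$. Then $u_0<\iota$ and $u_i\rhd u_{i+1}$, and the $u_i$ range over a finite set.

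If $u_if\le1/2$, then $u_{i+1}<u_iM_a$ for some $a$, so the sum of the coordinates strictly decreases. This cannot go on forever. Let $m$ be least with $u_mf>1/2$. The matrices are non-negative, so $u_m\le\iota M_{a_1}\cdots M_{a_m}$ for some word. For this word, $\iota M_{a_1}\cdots M_{a_m}f>1/2$.
\end{proof}

The consequence for specification theories does not depend on how they define composition.

\begin{cor}\label{co:nogo}
Consider any formalism whose specifications denote sets of PAs, ordered by inclusion $\sqsubseteq$. Assume that it contains the PAs and the linear APAs with their usual meaning, and that $P\sqsubseteq N$ iff $P\in\impl N$ for PAs $P$. Assume that it has a commutative composition $\odot$ that agrees with $\parallel$ on PAs, and a quotient $\oslash$ such that
\[
N_1\odot N_2\sqsubseteq N\iff N_2\sqsubseteq N\oslash N_1.
\]
Then $N_2\sqsubseteq N\oslash N_1$ is undecidable for linear APAs $N$, $N_1$, $N_2$. In particular, $\oslash$ is not computable or $\sqsubseteq$ is not decidable.
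\end{cor}

\begin{proof}
For a PA $P_2$, the adjunction and commutativity give
\[
P_2\in\impl{N\oslash N_1}\iff N_1\odot P_2\sqsubseteq N\iff N_1\sqsubseteq N\oslash P_2.
\]
The last statement says that every $P_1\in\impl{N_1}$ lies in $\impl{N\oslash P_2}$. By the adjunction again, this means $P_1\parallel P_2\models N$ for all these $P_1$. So $N_2\sqsubseteq N\oslash N_1$ is exactly the property in Theorem~\ref{th:undec}.
\end{proof}

\section{Conclusion}

We have removed the assumption of determinism from two parts of the theory of APAs. For syntactic refinement, APAs are closed under quotient. For thorough refinement, emptiness of the difference is decidable, with a complexity that is determined by the class of constraints. A quotient with respect to thorough refinement cannot be had in any effective extension. Corollary~\ref{co:missing} shows what remains possible on the semantic level: the quotient is exact whenever the existing components are fully implemented.

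Some questions are left open. We have bounded the number of states of the quotient, but not the size of its constraints after quantifier elimination. The lower bounds in Theorem~\ref{th:main} use strict inequalities, and we have not proved them for closed constraints. The proof of Theorem~\ref{th:undec} uses interleaving, so it does not cover synchronous products of Markov chains. Finally, we have not addressed the question in~\cite{DFLL14} about approximating differences in a limit-average distance.

\appendix
\section*{Appendix: Proof of Theorem~\ref{th:main}(3) for Compositions}

\begin{proof}
We start from the APAs $N_1$ and $N_2$ built from the table problem. View their constraint $\varphi$ as a formula in the probabilities $\mu$ of the literal states, with existentially quantified auxiliary variables in $[0,1]$.

\medskip\noindent\textbf{1. A normal form.}
We rewrite $\varphi$, in polynomial time, as
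\begin{equation}\label{eq:nf}
\exists\xi\in[1,6]^m:\quad\Lambda(\mu,\xi)\ \wedge\ \Lambda'(1/\xi_1,\dots,1/\xi_m),\tag{A.1}
\end{equation}
for a new value of $m\ge1$, where $\Lambda$ and $\Lambda'$ are conjunctions of strict and non-strict linear inequalities.

Push negations inwards, so that all atoms have the form $p\ge0$ or $p>0$. Introduce a variable $\eta\in(0,1]$, and for each subformula a selector $s$ with $s^2=s$. Require the selector of the whole formula to be $1$. The selector of a conjunction must be at most that of each conjunct. The selector of a disjunction must be at most the sum of those of the disjuncts. For an atom $p\ge0$ require $sp\ge0$, and for an atom $p>0$ require $sp\ge s\eta$. This removes the Boolean structure.

Next, introduce a variable for each monomial and its partial products. Express each product by
\[
uv=2\Big(\frac{u+v}2\Big)^2-\frac{u^2+v^2}2.
\]
Only linear conditions and equations $w=t^2$ remain, with all variables in $[0,1]$. Since $(t+1)(t+2)=t^2+3t+2$, such an equation is equivalent to
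\[
\frac1{t+1}-\frac1{t+2}=\frac1{w+3t+2}.
\]
The three denominators lie in $[1,6]$. Make each of them a variable $\xi_i$, and write every other auxiliary variable as $\xi_i-1$. This gives~\eqref{eq:nf}.

\medskip\noindent\textbf{2. The automata.}
Add actions $d_1,\dots,d_m$, and synchronize on all actions. As before, each initial state has only a must transition on $\mathit{go}$, and all other transitions lead to a deadlock.

The APA $N'$ has the literal states of $N_2$, a deadlock, and states $r_1,\dots,r_m$. The state $r_i$ has only a must transition on $d_i$. The initial constraint allows the distributions $\alpha$ that give
\begin{itemize}
\item total mass $1/2$ to the literal states,
\item mass $\xi_i/(12m)$ to $r_i$, where $1\le\xi_i\le6$, and
\item the remaining mass to the deadlock,
\end{itemize}
subject to $\Lambda(\alpha,\xi)$.

The APA $N''$ has a deadlock, a state $*$ with must transitions on all $e_j$ and $b_i$, and states $c_1,\dots,c_m$. The state $c_i$ has only a must transition on $d_i$. The initial constraint allows the distributions $\beta$ that give
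\begin{itemize}
\item mass $1/2$ to $*$,
\item mass $\zeta_i/(2m)$ to $c_i$, where $0\le\zeta_i\le1$, and
\item the remaining mass to the deadlock,
\end{itemize}
subject to $\Lambda'(\zeta)$. Both APAs are linear.

The APA $N_1'$ is $N_1$ with a different initial distribution. It gives mass $1/24$ to each $t_j$, mass $1/(24m^2)$ to each of $m$ new states, and the remaining mass to the deadlock. The $i$th new state has only a must transition on $d_i$.

\medskip\noindent\textbf{3. Correctness.}
In $N'\parallel N''$, a pair $(\ell,*)$ with $\ell$ a literal state has the same actions and modalities as $\ell$. The pair $(r_i,c_i)$ has only a must transition on $d_i$. All other pairs of non-initial states are deadlocks.

Consider an initial transition of an implementation of $N_1'$, and a coupling of it to $\alpha\otimes\beta$ along satisfaction.
\begin{itemize}
\item The states on the six tracks can be sent only to pairs $(\ell,*)$, and no other state can be sent there. Both the track masses and the masses $\alpha(\ell)\beta(*)$ carry an extra factor $1/2$. So the restriction of $\alpha$ to the literal states ranges over the same vectors as $\mu$ did for $N_1$ and $N_2$.
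\item The states that enable $d_i$ can be sent only to $(r_i,c_i)$, and no other state can be sent there. This says $\xi_i\zeta_i/(24m^2)=1/(24m^2)$, that is, $\zeta_i=1/\xi_i$.
\item The deadlocks can be spread arbitrarily over the remaining pairs, so they impose no further condition.
\end{itemize}
Hence the transition is matched in $N'\parallel N''$ iff its tracks admit some $\mu$ that satisfies~\eqref{eq:nf}. This holds iff the same tracks are matched by $\varphi$ in $N_2$. Therefore $N_1'\sqsubseteq N'\parallel N''$ iff $N_1\sqsubseteq N_2$.
\end{proof}

\end{document}
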